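# A short computation of the Adams–Novikov spectral sequence for $T(m)_{(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakai and Ravenel computed the Adams–Novikov $E_2$-term of $T(m)_{(1)}$ in filtrations at least 2 below dimension $p|v_{m+3}|$. We give a self-contained proof in the whole range, for all odd $p$ and all $m\ge1$. One filtration of the cobar complex reduces the problem to Koszul homology and a dimension count. We also correct a few entries of their list and prove the collapse of the Adams–Novikov spectral sequence, including its 0- and 1-lines.

## 1. Introduction

Fix an odd prime $p$ and $m\ge 1$. Put $q=2p-2$ and $N=p|v_{m+3}|$. Ravenel's ring spectrum $T(m)$ has $BP_*T(m)=BP_*[t_1,\dots,t_m]$. The $T(m)$-module spectrum $X=T(m)_{(1)}$ has $BP_*X=BP_*T(m)\{t_{m+1}^j:0\le j<p\}$. By change of rings ([R1], [R2, §7.1]), its Adams–Novikov $E_2$-term is
$$H^{s,t}=\operatorname{Ext}^{s,t}_{\Gamma(m+1)}\big(BP_*,\,BP_*\{t_{m+1}^j:0\le j<p\}\big),$$
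where $\Gamma(m+1)=BP_*BP/(t_1,\dots,t_m)$.

**Previous work.** The main theorem of Nakai and Ravenel [NR, Theorem 10.14] lists an associated graded of $H^{s,*}$, for $s\ge2$, below dimension $N$. Theirs is the only proof I know. It uses the computations of [R1], [N] and [NR′], and first treats $T(m)_{(2)}$. It then runs small descent and Cartan–Eilenberg spectral sequences, with higher differentials found by cobar calculations and Massey products. Numbers in citations of [NR] refer to the arXiv version.

**Notation.** Write $u=v_{m+1}$, $x=v_{m+2}$ and $y=v_{m+3}$. *From now on $t_i$ denotes $t_{m+i}$.* Let $h_{ij}$ and $b_{ij}$ have bidegrees $(1,p^j|t_i|)$ and $(2,p^{j+1}|t_i|)$, and abbreviate
$$h=h_{11},\qquad a=h_{20},\qquad b=b_{11},\qquad c=b_{20}.$$
Let $\beta_n$ have bidegree $(2,n|x|-q)$, and let $\gamma_r$ have bidegree $(3,r|y|-|v_1|-|v_2|)$. Put
$$B=\mathbb F_p[v_1,\dots,v_{m+1}],\quad R=B/(v_1),\quad \bar R=B/(v_1,v_2),\quad \mathcal R=B[b,c]/(v_1c+v_2b).$$
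The domain $\mathcal R$ is the Rees algebra of the ideal $(v_1,v_2)\subset B$. Let $\mathcal R^+$ be its ideal $(b,c)$. We write $E(\cdot)$ for an exterior algebra.

**Theorem.** *In stems $t-s<N$, the groups $H^{s,t}$ with $s\ge2$ have finite filtrations whose associated graded is the direct sum of the following $B$-modules:*

1. $R\{\beta_n:n\ge2\}$;
2. $\mathbb F_p[x^p]\otimes\mathcal R^+/(v_1^pb,\ v_1^{p-1}b^2,\ v_1^{p-1}bc)$;
3. $a\,\mathbb F_p[x^p]\otimes\mathcal R^+/(v_1^{p-1}b)$;
4. $E(a)\otimes\mathbb F_p\{x^ih: i\ge 0,\ i\not\equiv-1 \bmod p\}\otimes\mathcal R^+/v_1\mathcal R^+$;
5. $E(a,h)\otimes\bar R[x,b,c]\{\gamma_r:2\le r\le p\}$;
6. $B\{b_{12},b_{21}\}/(v_1^{p^2}b_{12},\ v_1^pb_{21}+v_2^pb_{12})$, *together with $\mathbb F_p\{b_{30}\}$ if $m\ge2$.*

*In these stems $pH^{s,t}=0$ for $s\ge4$, and the Adams–Novikov spectral sequence of $X$ collapses.*

The element $v_{m+1}$ is only claimed to act on the associated graded.

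**What is new.** The main contribution is the proof, which uses no earlier Ext computation for $T(m)$ and no Massey products. Its algebraic inputs are the structure formulas of $BP_*BP$ and the cohomology of a primitively generated polynomial Hopf algebra. Beyond $d_1$, only one family of differentials is computed, by the Leibniz rule.

Section 7 matches the Theorem with the list in [NR]. That list needs a few corrections, so what is proved here is its corrected form.

The filtration combines the ideas of the May and algebraic Novikov filtrations [R2, §§3.2, 4.4]. The cocycles of §4 are versions of the Greek letter elements of [MRW], and the cochains $\Psi_k$ adapt the elements $\widehat\theta_{1,j}$ of [NR].

## 2. The filtration

A normalized cobar monomial involving $v_{m+i}$ or $t_i$ with $i\ge4$ has stem at least $|v_{m+4}|-1>N+1$. So through stem $N$ we may work with
$$V=\mathbb Z_{(p)}[v_1,\dots,v_{m+3}],\qquad \Gamma=V[t_1,t_2,t_3],\qquad T=V\{1,z,\dots,z^{p-1}\}\subset V[z],$$
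where $z$ has coaction $1\otimes z+t_1\otimes1$. The cobar complex $C(T)$ is a differential module over the algebra $C(V)$. Our conventions are $dv=\eta_Rv-v$ on $V$, $dg=1\otimes g-\Delta g+g\otimes1$ on $\Gamma$, and $dz=-t_1$.

Regard cochains as polynomials, with coefficients written on the left. We also use rational cochains. Such a cochain is integral as soon as its product with $v_1$ is integral.

We use Hazewinkel's generators, so the first logarithm coefficients are $\ell_1=v_1/p$ and $\ell_2=(v_2+\ell_1v_1^p)/p$. Let $\chi=1$ if $m=1$, and $\chi=0$ otherwise. The standard recursions [R2, A2.1.27, A2.2.1] show that $v_1,\dots,v_m$ are invariant and that
$$
\begin{aligned}
du&=pt_1,\\
dx&=pt_2+v_1\tau,\qquad\text{where }\tau=t_1^p-v_1^{p^{m+1}-1}t_1-d(u^p)/p,\\
dy&=pt_3+v_1t_2^p+p\ell_2t_1^{p^2}-t_1\eta_R(v_2)^{p^{m+1}}-\ell_1d(x^p)-\ell_2d(u^{p^2})-v_1^{p^{m+2}}(t_2+\ell_1t_1^p),\\
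dt_1&=0,\qquad dt_2=-\ell_1d(t_1^p),\qquad dt_3=-\ell_1d(t_2^p)-\ell_2d(t_1^{p^2})-\chi\, t_1\otimes t_1^{p^2}.
\end{aligned}
$$

Filter cochains by the valuation $\nu$ that takes the minimum over monomials, with
$$\nu(p)=\nu(v_1)=\dots=\nu(v_{m+1})=\nu(t_1)=\nu(z)=1,$$
$$\nu(x)=\nu(t_2)=p,\qquad \nu(y)=\nu(t_3)=p^2.$$
We have $\binom ni=\frac ni\binom{n-1}{i-1}$, and $i-\nu(i)\ge2$ for $i\ge2$. Hence if $\nu(\epsilon)>\nu(F)$, then
$$(F+\epsilon)^n-F^n=nF^{n-1}\epsilon+\big(\text{terms with }\nu\ge n\nu(F)+\nu(n)+2\big).\tag{2.1}$$
Applying this to the formulas above gives $\nu(\tau-t_1^p)>p$ and
$$dy=pt_3+v_1t_2^p+v_2\rho+\theta,\qquad \rho=t_1^{p^2}-v_2^{p^{m+1}-1}t_1,\tag{2.2}$$
with $\nu(\theta)\ge p^2+2$. Setting $v_1=0$ shows that $\theta\in(p,v_1)$.

Put $W(g)=-\sum_{0<i<p}\frac1p\binom pi g^i\otimes g^{p-i}$. Again by (2.1), $d(t_i^{p^{j+1}})$ equals $pW(t_i^{p^j})$ plus terms of higher valuation.

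Thus $d$ strictly raises $\nu$ on all the $v_i$ and $t_i$. Let $v_0$ be the class of $p$, and put $\Lambda=B[v_0]$. Then $\operatorname{gr}\Gamma$ is the polynomial Hopf algebra over $\Lambda[x,y]$ on primitives $t_1,t_2,t_3$. Its cohomology [R2, 3.1.9] is
$$\Lambda[x,y]\otimes E(h_{ij})\otimes\mathbb F_p[b_{ij}]\qquad(1\le i\le 3,\ j\ge0),$$
where $h_{ij}=[t_i^{p^j}]$ and $b_{ij}=[W(t_i^{p^j})]$.

The coalgebra $\mathbb F_p[t_1,t_2,t_3]$ is the tensor product of the coalgebras $\mathbb F_p\{t_i^{lp^j}:0\le l<p\}$. The comodule $\mathbb F_p\{1,\dots,z^{p-1}\}$ is the factor with $(i,j)=(1,0)$. By the Künneth theorem, the spectral sequence of the filtered complex $C(T)$ therefore has
$$E_1=\big(\Lambda[x,y]\otimes E(h_{ij})\otimes\mathbb F_p[b_{ij}]\big)/(h_{10},b_{10}).$$
Throughout, $E_r$ refers to this algebraic spectral sequence.

In each bidegree $C(T)$ is finitely generated over $\mathbb Z_{(p)}$, and its filtration satisfies $F^{f+1}=pF^f$ for large $f$. By the Artin–Rees lemma $E_\infty=\operatorname{gr}H$, and the filtration of $H^{s,t}$ defines its $p$-adic topology.

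The map from the $E_1$-term of $C(V)$ is onto, so $d_1$ is a derivation. Put $e_0=h_{30}$, $e_1=h_{21}$ and $e_2=h_{12}$. The formulas above show that $d_1$ is $\Lambda$-linear, kills $a$ and $h$, and satisfies
$$
\begin{gathered}
d_1x=\xi:=v_0a+v_1h,\qquad d_1y=\kappa:=v_0e_0+v_1e_1+v_2e_2,\\
d_1e_0=-v_1c-v_2b,\qquad d_1h_{i,j+1}=v_0b_{ij}.
\end{gathered}
$$
In particular $d_1e_1=v_0c$ and $d_1e_2=v_0b$. Also $d_1b_{ij}=0$, since $d_1^2=0$ and $E_1$ has no $v_0$-torsion.

Write $d_1=v_0D_0+v_1D_1+v_2D_2$, where the $\Lambda$-linear derivations $D_i$ are read off from these formulas. They anticommute and square to zero.

Say that a cochain has *leading term* $\varphi\in E_1$, of filtration $f$, if it has $\nu\ge f$ and its image in $\operatorname{gr}^f$ is a cocycle representing $\varphi$. Its coboundary then has leading term $d_1\varphi$. The leading term of an integral cocycle is a permanent cycle, and that of an integral coboundary is zero in $E_\infty$.

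We use the same language for rational cochains, and for cochains mod $p$ or mod $(p,v_1)$. Their leading terms lie in $v_0^{-1}E_1$, $E_1/v_0$ and $E_1/(v_0,v_1)$ respectively. We identify the two quotients with spans of monomials in $E_1$. Unit scalars are ignored where harmless.

**Lemma 1.** *If a cocycle mod $p$ has leading term $\varphi$, its integral Bockstein has a representative with leading term $D_0\varphi$. If a cocycle mod $(p,v_1)$ has leading term $\varphi$, its $v_1$-Bockstein has a representative with leading term $D_1\varphi$.*

*Proof.* Lift a cocycle mod $p$ monomial by monomial. The coboundary of the lift is divisible by $p$. Hence its leading term $d_1\varphi$ is divisible by $v_0$, and so equals $v_0D_0\varphi$. Divide by $p$. The second case is the same. ∎

## 3. The $E_2$-term

The degrees satisfy
$$|v_2|=(p+1)q,\qquad |a|=|x|=|h|+q,\qquad |b|=p|h|=|y|-|v_2|,\qquad |c|=p|x|=|y|-q.$$
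Hence
$$p|b|=N-p|v_2|,\qquad p^2|x|=N-pq,\qquad |h|\ge p|v_2|,\tag{3.1}$$
with equality in the last relation only for $m=1$. All our statements about the range follow from these.

As a complex, $E_1=(K\otimes_\Lambda L)\oplus M$, where
$$K=\Lambda[y,b,c]\otimes E(e_0,e_1,e_2),\qquad L=\Lambda[x]\otimes E(a,h),$$
and $M$ is the ideal generated by the remaining $h_{ij}$ and $b_{ij}$. Split $K=\bigoplus K_n$ and $L=\bigoplus L_n$ by polynomial degree over $\Lambda$. Through stem $N$, only the $K_n$ with $n\le p$ and the $L_n$ with $n\le p^2$ occur.

In these stems $M$ is spanned over $\Lambda$ by $h_{13},h_{22},h_{31},b_{12},b_{21},b_{30}$ and, if $m=1$, by $hh_{13}$ and $hb_{12}$. So in this range
$$H(M)=B\{b_{12},b_{21}\}\oplus\mathbb F_p\{b_{30}\}\oplus\mathbb F_p\{hb_{12}\},\tag{3.2}$$
where the last summand is present only for $m=1$.

*From now on $k$ denotes one of $p,2p,\dots,p^2$.* The complex $L_n$ is the Koszul complex of $(v_0,v_1)$ with its two maps multiplied by $n$ and $n-1$. It is truncated if $n<2$. So in positive cohomological degree $H(L)$ is the sum of
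$$
\begin{gathered}
\Lambda\{a,h\}/\Lambda\xi,\qquad R\,x^{n-2}ah\quad(n\ge2,\ n\not\equiv1\bmod p),\\
\Lambda\,x^{k-1}\xi,\qquad Y_k:=x^k\big(\Lambda\{a,h\}/\Lambda\xi\big),\qquad \Lambda\,x^{k-1}ah.
\end{gathered}\tag{3.3}
$$

If $D_2\psi=0$, then $D_0D_1\psi$ is a $d_1$-cycle, and
$$v_0D_0D_1\psi=d_1D_1\psi,\qquad v_1D_0D_1\psi=-d_1D_0\psi.\tag{3.4}$$
For $2\le r\le p$ define the cycle
$$\gamma_r=D_0D_1(y^{r-1}e_2)=(r-1)(r-2)y^{r-3}e_0e_1e_2+(r-1)y^{r-2}(ce_2-be_1).$$
Let $\pi:K_{>0}\to\mathcal R^+$ be the surjective chain map that kills $v_0$, $y$ and the $e_i$.

**Lemma 2.** *In polynomial degrees at most $p$, the kernel of $\pi$ has homology*
$$\bar R[b,c]\{\gamma_r:2\le r\le p\}\oplus\Lambda\{y^p,y^{p-1}\kappa\}$$
*as a vector space.*

*Proof.* Filter $K_n$ by the number $r$ of factors $y$ and $e_i$. Apart from monomials in $b,c$, the $r$-th layer is the Koszul complex $\wedge^*$ of $(v_0,v_1,v_2)$, truncated above degree $r$, with its maps multiplied by $r$, $r-1$ and $r-2$.

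For $3\le r\le p$ this layer has homology $\bar R\,y^{r-3}e_0e_1e_2$, together with $\Lambda\{y^p,y^{p-1}\kappa\}$ if $r=p$. These classes lift to the cycles in the statement.

The layers $r\le2$ have homology only in their top degree. So the subcomplex $r\le 2$ has the homology of
$$(\wedge^2/\kappa\wedge^1)[b,c]\longrightarrow(\wedge^1/\Lambda\kappa)[b,c]\longrightarrow\Lambda[b,c].$$
The final cokernel is $\mathcal R$.

Suppose $\sum f_ie_i$ is a cycle. Reducing mod $v_0$ shows that $v_0$ divides $f_0$. After subtracting a multiple of $\kappa$ we have $f_0=0$, and then $f_1c+f_2b=0$. So the middle kernel is free over $\Lambda[b,c]$ on $\gamma_2$.

Modulo $\kappa$, the first map sends $e_1e_2$, $e_2e_0$, $e_0e_1$ to $v_0\gamma_2$, $v_1\gamma_2$, $v_2\gamma_2$. Multiplication by $\kappa$ identifies $\wedge^2/\kappa\wedge^1$ with the ideal $(v_0,v_1,v_2)$, and the first map becomes the inclusion of this ideal. So it is injective, and the middle homology is $\bar R[b,c]\gamma_2$.

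This computes $H(K_n)$. The map $\pi$ projects it onto its summand from $\mathcal R$, and the lemma follows. ∎

Now tensor $0\to\ker\pi\to K_{>0}\to\mathcal R^+\to0$ with the $\Lambda$-free complex $L$.

Filter $\ker\pi\otimes L$ by degree in $a,h$. For a monomial $\mu$ in $x,a,h,b,c$, the class $\gamma_r\mu$ lifts to the cycle
$$D_0D_1(y^{r-1}e_2\mu)\in\ker\pi\otimes L.\tag{3.5}$$
Multiples of $y^p$ and $y^{p-1}\kappa$ by $x$, $a$ or $h$ lie above stem $N+1$. So through stem $N$, the homology of $\ker\pi\otimes L$ is
$$\text{summand 5 of the Theorem}\ \oplus\ \mathbb F_p[v_0]\{y^p,y^{p-1}\kappa\}.\tag{3.6}$$
For $r=p$, only $\gamma_p$ itself is in range.

On $\mathcal R^+\otimes L$ the differential is $x^i\mapsto iv_1x^{i-1}h$. Its homology is
$$E(a)\otimes\Big(\bigoplus_k x^{k-p}\mathcal R^+\ \oplus\ \bigoplus_kx^{k-1}h\,\mathcal R^+\ \oplus\bigoplus_{i\not\equiv-1}x^ih\,\mathcal R^+/v_1\mathcal R^+\Big).\tag{3.7}$$
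All these classes lift to cycles of $K_{>0}\otimes L$. This is clear for the first sum. For the other two, use
$$D_0(x^iha^\varepsilon e_2b^jc^l)\qquad\text{and}\qquad D_0(x^iha^\varepsilon e_1c^l),\tag{3.8}$$
whose arguments are killed by $D_1$ and $D_2$. Up to sign they lift $x^iha^\varepsilon b^{j+1}c^l$ and $x^iha^\varepsilon c^{l+1}$.

We have proved:

**Proposition 3.** *For $s\ge1$ and $t-s\le N$, $E_2$ is additively the sum of (3.2), (3.3), (3.6) and (3.7).*

The chosen lifts also give the module structure of summands 4 and 5. The cycles (3.5), and the cycles (3.8) with $i\not\equiv-1$, have the form $D_0D_1\psi$ with $D_2\psi=0$. By (3.4), $v_0$ and $v_1$ kill their classes. Those defined using $e_2$ are also killed by $v_2$. To see this, apply (3.4) with the indices 1 and 2 interchanged, using
$$D_1(y^{r-1}e_2\mu)=-D_2D_1(y^r\mu)/r\quad(1\le r<p),\qquad D_1(y^{p-1}e_2)=-D_2(y^{p-1}e_1).$$

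## 4. Permanent cycles

Let $\lambda$ denote a monomial in $v_1,\dots,v_{m+1}$. It is invariant mod $p$, but not always integrally. The next lemma deals with this.

**Lemma 4.** *There are $\tilde\lambda\in T$ and cocycles $H_\lambda,A_\lambda\in C^1(T)$, with leading terms $\lambda$, $\lambda h$ and $\lambda a$, such that*
$$d\tilde\lambda\equiv0\bmod p^3,\qquad \nu(d\tilde\lambda)\ge\nu(\lambda)+3,\qquad pA_\lambda+v_1H_\lambda=d(x\tilde\lambda).$$
*Modulo $p$ we have $\tilde\lambda\equiv\lambda$, $H_\lambda\equiv\lambda\tau$ and $A_\lambda\equiv\lambda A_1$.*

*Proof.* Since $v_1,\dots,v_m$ are invariant, we may take $\lambda=u^j$. The element $w=u+pz$ of $V[z]$ is invariant. Let $\operatorname{tr}:V[z]\to T$ delete the powers $z^i$ with $i\ge p$, and put $\tilde\lambda=\operatorname{tr}w^j$. The deleted terms are divisible by $p^p$ and have $\nu\ge j+p$. This gives the claims about $\tilde\lambda$.

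Next put
$$g_j=\frac{w^{j+p}-\operatorname{tr}w^{j+p}}{\binom{j+p}{p}p^p}=\sum_{i=0}^j\frac{\binom ji\,p^i}{\binom{p+i}{p}}\,u^{j-i}z^{p+i}.$$
Since $\nu\binom{p+i}p=\nu(1+\lfloor i/p\rfloor)$, the element $g_j$ is integral and congruent to $w^jz^p$ mod $p^2$. It equals $u^jz^p$ plus terms of higher valuation. Also $dg_j\in C^1(T)$, because $w$ is invariant. Define
$$H_\lambda=-d\big(g_j-v_1^{p^{m+1}-1}\operatorname{tr}(w^jz)\big).$$
This has leading term $\lambda h$ and reduces to $\lambda\tau$ mod $p$. Hence $A_\lambda=(d(x\tilde\lambda)-v_1H_\lambda)/p$ is an integral cocycle with leading term $\lambda a$.

Finally, in $C(V[z])$ we have $H_\lambda\equiv H_1w^j$ and $d(x\tilde\lambda)\equiv (dx)w^j$ mod $p^2$. So $A_\lambda\equiv\lambda A_1$ mod $p$. ∎

Write $\sim$ for "integrally cohomologous".

**Lemma 5.** *There are rational 1-cochains $P_n$ $(1\le n\le p^2)$, $Q_k$ and $\Psi_k$ with integral coboundaries and with leading terms*
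$$x^{n-1}h/v_0,\qquad x^{k-p}e_2/v_0,\qquad x^{k-p}e_1/v_0.$$
*All have coefficients in $V$, except that $\Psi_{p^2}$ has coefficients in $T$. Their denominators divide $p^2$, except that the denominator of $P_{p^2}$ divides $p^3$. Moreover*
$$v_1\,d(P_n\tilde\lambda)\sim0,\qquad v_1^{p-1}d(Q_k\tilde\lambda)\sim p\,d(P_k\tilde\lambda).\tag{4.1}$$
*For $\lambda=1$ these relations hold in $C(V)$.*

*Proof.* Put
$$P_n=\frac{(x+v_1\tau)^n-x^n}{npv_1}=\sum_{i\ge1}\binom{n-1}{i-1}\frac{x^{n-i}v_1^{i-1}\tau^i}{pi},$$
$$Q_k=\sum_{i\ge1,\ p\mid i}\binom{k-1}{i-1}\frac{x^{k-i}v_1^{i-p}\tau^i}{i}.$$
In each sum the first term has strictly the least valuation. Modulo integral cochains,
$$v_1P_n\equiv d(x^n)/np,\qquad v_1^{p-1}Q_k\equiv pP_k.$$
Applying $d$ shows that $dP_n$ and $dQ_k$ are integral, and proves (4.1) for $\lambda=1$. For general $\lambda$, multiply by $\tilde\lambda$ first and use $p^3\mid d\tilde\lambda$.

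To construct $\Psi_k$, put $y'=y+v_2^{p^{m+1}}u/p$. Then $dy'$ has the form (2.2) with $t_1^{p^2}$ in place of $\rho$. Consider
$$F=d(x^{k-p}y')/p-v_2Q_k,$$
where for $k=p^2$ we use $Q_k\tilde v_2$ in place of $v_2Q_k$. Then $dF$ is integral. For $k<p^2$ this holds because $p\mid dv_2$ and $pQ_k$ is integral. For $k=p^2$ it holds because $d\tilde v_2=0$.

After setting $v_1=0$, the cochain $d(x^{k-p})$ is divisible by $p^2$. Both terms in the difference defining $pF$ then become integral and congruent to $v_2x^{k-p}t_1^{p^2}$ mod $p$. So the sum $U$ of the terms of $F$ not involving $v_1$ is integral.

Define $\Psi_k=(F-U)/v_1$. Its coboundary is integral. Up to terms of higher valuation, $F$ equals $x^{k-p}(t_3+v_1t_2^p/p)$. This gives the leading term of $\Psi_k$. ∎

By (2.2), $dy\equiv v_1\sigma+v_2\rho$ mod $p$ for some $\sigma\in\Gamma$ with leading term $e_1$. Since $\rho$ is a cocycle mod $p$, so is $\sigma$. The same holds for $\tau$, and for $p$-th powers of 1-cocycles mod $p$. Put
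$$\tilde b=d(\tau^p)/p,\qquad\tilde c=d\sigma/p.$$
These are cocycles of $C(V)$ with leading terms $b$ and $c$. Their cohomology classes are killed by $p$.

**Proposition 6.** *Through stem $N$, the following classes are permanent cycles:*

- **(a)** $\Lambda\{a,h\}$, $\ \Lambda v_0^{\nu(k)}x^{k-1}\xi$ *and* $\mathbb F_p[v_0]\,v_0y^{p-1}\kappa$;
- **(b)** $R\,x^{n-2}ah$ *for* $n\not\equiv1 \bmod p$, *and* $\Lambda v_0x^{k-1}ah$;
- **(c)** $E(a)\otimes x^{k-p}\mathcal R^+$;
- **(d)** *summands 4 and 5 of the Theorem;*
- **(e)** $B\{b_{12},b_{21}\}$, *and $b_{30}$ if $m\ge2$, and $hb_{12}$ if $m=1$.*

*Proof.* Multiplication by $p$ accounts for the powers of $v_0$.

(a) Use $A_\lambda$, $H_\lambda$, $d(x^k\tilde\lambda)$ and $d(y^p)$. The leading terms of the last two come from (2.1) and Lemma 4. For $k=p^2$, the only $\lambda$ in range are powers of $v_1$, so $d\tilde\lambda=0$.

(b) The cocycle $d(P_n\tilde\lambda)$ has leading term $(n-1)\lambda x^{n-2}ah$. This handles $n\not\equiv1$.

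For $n=k+1$, put $f=\nu(\lambda)+pn$. The class of $d(P_n\tilde\lambda)$ is the Bockstein of the mod $p$ cocycle
$$\lambda\cdot pP_n=\lambda x^k\tau+(k/p)\lambda v_1^{p-1}x^{n-p}\tau^p+(\text{terms with }\nu\ge f+p).$$
Lift the first term to $x^kH_\lambda$, and lift the others as written. The coboundaries of the others have $\nu\ge f+p\ge f+3$. On the other hand, $d(x^k)H_\lambda$ has leading term $v_0x^{k-1}\xi\cdot\lambda h=v_0^2\lambda x^{k-1}ah$ in filtration $f+2$. Divide by $p$.

(c) Multiply the cocycles
$$d(Q_k\tilde\lambda),\qquad d(\Psi_k\tilde\lambda),\qquad dQ_k\cdot A_\lambda,\qquad d\Psi_k\cdot A_\lambda$$
on the left by monomials in $\tilde b,\tilde c$. For $k=p^2$, only $d(Q_k\tilde\lambda)$ and the $v_1$-power multiples of $d\Psi_k$ are in range. So all the products needed are defined.

(d) Let $i\not\equiv-1$. Then $pP_{i+1}$ is a cocycle mod $p$ with leading term $x^ih$. Multiply it by $\tau^p$ or $\sigma$, by a monomial in $\tilde b,\tilde c$, and by $\lambda$ or $A_\lambda$. Lemma 1 then gives $\lambda$ times the classes (3.8).

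Modulo $(p,v_1)$, the cochains $\lambda,x,t_2,t_1^p,\tilde b,\tilde c$ are cocycles. For $r<p$ so is $d(y^r)/rv_2$, which has leading term $y^{r-1}e_2$. Applying Lemma 1 twice to their products gives $\lambda$ times the classes (3.5).

For $\gamma_p$, put
$$G=\sum_{0<i<p}\tfrac1p\tbinom pi\,y^{p-i}v_2^{i-1}\rho^i.$$
Expanding $d\,d(Y^p)/p=0$ for an indeterminate $Y$ with primitive coboundary $S$ gives the identity
$$d\sum_{0<i<p}\tfrac1p\tbinom piY^{p-i}S^i=-W(S).$$
Hence $dG\equiv-v_2^{p-1}W(\rho)$ mod $(p,v_1)$. Now $v_2^{p-1}W(\rho)$ is a cocycle mod $p$ with $\nu\ge p^3+2$. So $(dG+v_2^{p-1}W(\rho))/v_1$ is a cocycle mod $p$ with leading term $D_1(y^{p-1}e_2)$. Apply Lemma 1.

(e) The cocycles $d(\tau^{p^2}\tilde\lambda)/p$, $d(\sigma^p\tilde\lambda)/p$ and $(d(\tau^{p^2})/p)H_1$ give everything except $b_{30}$.

For $m\ge2$, the class $b_{30}$ comes from the corresponding spectral sequence for the Hopf algebra $\mathbb Z_{(p)}[v_1,v_2][t_1,t_2,t_3]$. This Hopf algebra is graded by giving $t_i$ weight $p^{i-1}$ and the coefficients weight 0. Every $h_{ij}$ and $b_{ij}$ has weight a power of $p$, and $b_{30}$ has weight $p^3$.

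Two powers of $p$ never sum to $p^3$. Three do so only if $p=3$ and each equals $p^2$. So in cohomological degree 3 and weight $p^3$ there are at most the multiples of $e_0e_1e_2$, and $d_1$ is injective on these. Thus $b_{30}$ has no possible target. ∎

## 5. The count

Let $Z\subset E_2$ be the span of the classes in Proposition 6, and let $Y=\bigoplus Y_k$. Only the $Y_k$ with $k<p^2$ are in range. Multiplying $x^k$ by the cocycles $A_\lambda$ and $H_\lambda$ and using (2.1) gives
$$d_2(x^k\zeta)=(k/p)\,v_0x^{k-1}\xi\zeta\qquad(\zeta\in\Lambda\{a,h\}).$$
So $d_2$ maps $Y_k$ isomorphically onto $v_0(v_0,v_1)\Lambda\,x^{k-1}ah$.

By Proposition 3, for $s\ge1$ and $t-s\le N$ the quotient $E_2/(Y+Z)$ is additively the sum of the entries in the "remaining classes" column below.

| | remaining classes | classes that must be hit |
|---|---|---|
| 1 | $B\,x^{k-1}\xi$ | $B\,v_1^px^{k-p}b$ |
| 2 | $x^{k-1}h\,\mathcal R^+$ | $v_1^{p-1}x^{k-p}b\,\mathcal R^+$ |
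| 3 | $x^{k-1}ah\,\mathcal R$ | $v_1^{p-1}x^{k-p}ab\,\mathcal R$ |
| 4 | $B\,v_0x^{p^2-1}\xi$ | $B\,v_1^{p^2}b_{12}$ |
| 5 | $y^{p-1}\kappa$ | $v_1^pb_{21}+v_2^pb_{12}$ |
| 6 (only $m=1$) | $b_{30}$ | $hb_{12}$ |

The right column is spanned by leading terms of integral coboundaries, for the following reasons.

*Rows 1 and 2.* By (4.1), $v_1^pd(Q_k\tilde\lambda)\sim0$. For $j+l>0$ we also have
$$v_1^{p-1}\tilde b^j\tilde c^l\,d(Q_k\tilde\lambda)\sim p\,\tilde b^j\tilde c^l\,d(P_k\tilde\lambda)\sim0.$$

*Row 3.* By (4.1) and Lemma 4,
$$v_1^{p-1}dQ_k\cdot A_\lambda\sim dP_k\cdot pA_\lambda\sim-v_1\,dP_k\cdot H_\lambda\sim0.$$
Multiply this by $\tilde b^j\tilde c^l$.

*Rows 4–6.* Apply Lemma 1 to the mod $p$ coboundaries
$$d(\lambda x^{p^2})=\lambda v_1^{p^2}\tau^{p^2},\qquad d(y^p)=v_1^p\sigma^p+v_2^p\rho^p,\qquad d(t_3^p)=(dt_3)^p.$$
Their Bocksteins vanish in cohomology. Their leading terms are
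$$\lambda v_1^{p^2}h_{13},\qquad v_1^ph_{22}+v_2^ph_{13},\qquad -(v_1^pb_{21}+v_2^pb_{12}+\chi\,hh_{13}).$$
Applying $D_0$ gives the stated classes.

Now let $Z_\infty\subset E_2$ be the space of all permanent cycles, and let $I_\infty\subset Z_\infty$ be the space of classes that are eventually hit. Differentials raise $s$ by one and preserve $t$, and $d_2$ is injective on $Y$. Therefore
$$\dim\big(E_2/(Y+Z_\infty)\big)^{s,t}=\dim\big(I_\infty/d_2Y\big)^{s+1,t}.$$
The left side is at most the dimension of the left column in bidegree $(s,t)$. The right side is at least the dimension of the right column in bidegree $(s+1,t)$, because its entries are independent modulo $d_2Y$.

These two dimensions are finite, and they agree row by row since $\mathcal R$ is a domain. So both bounds are equalities. Hence $Z_\infty=Z$, and for $s\ge2$ and $t-s<N$ the space $I_\infty$ is the sum of $d_2Y$ and the right column.

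The quotient $Z/I_\infty$ is exactly the list in the Theorem. Here $\beta_n=x^{n-2}ah$ for $n\not\equiv1$, and $\beta_n=v_0x^{n-2}ah$ for $n\equiv 1 \bmod p$.

By Nakayama's lemma, for $s\geq1$ the cocycles of §4 generate $H^{s,t}$ in this range, together with a representative of $b_{30}$ if $m\ge2$. Each of those with $s\ge4$ is a Bockstein or a multiple of $\tilde b$ or $\tilde c$. So $pH^{s,t}=0$ for $s\ge4$. This proves the algebraic part of the Theorem.

## 6. Collapse of the Adams–Novikov spectral sequence

In this section differentials are topological. We show that none has a nonzero target in a stem below $N$.

A monomial of $E_1$ with $s\ge2p+1$ in such a stem lies in $K_p\otimes L$ and contains $a$ or $h$. By (3.1) its internal degree is at least $p|b|+|h|\ge N$. It cannot contain both $a$ and $h$, and for $m\ge2$ it is out of range. So in these stems $H^{s,t}=0$ for $s\ge2p+1$, unless
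$$m=1,\qquad s=2p+1,\qquad t\ge N.\tag{6.1}$$
All internal degrees are multiples of $q$. Hence the only possible differential is $d_{2p-1}$, on classes with $s\le2$.

Its targets have $s\ge5$, so they are killed by $p$. They therefore inject into the $E_2$-term of $X/p$. It is enough to show that the mod $p$ reductions of the sources are $d_{2p-1}$-cycles.

On $X/p$ the differential $d_{2p-1}$ is $B$-linear. Indeed, $v_1,\dots,v_{m+1}$ survive to $\pi_*(T(m)/p)$, since the normalized cobar complex of $\Gamma(m+1)$ vanishes for $s\ge2$ in stems below $2|u|-2$. They act on $X/p$ through the $T(m)$-module structure and the multiplication on the odd-primary Moore spectrum.

*The 0-line.* Rationally $V[z]=V[w]$, and the invariants of $V$ are the polynomials in $v_1,\dots,v_m$. So the invariants of $V[z]$ are $\mathbb Z_{(p)}[v_1,\dots,v_m,w]$. Thus $H^0$ reduces into $B\cdot1$, which consists of cycles.

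*The 1-line.* It is generated by the $H_\lambda$ and $A_\lambda$, since the other cocycles in Proposition 6(a) are coboundaries. These reduce to $\lambda H_1$ and $\lambda A_1$. The classes $H_1$ and $A_1$ are cycles, because $E_1$ vanishes for $s\ge3$ in stems below $|x|$.

*The 2-line.* By (6.1) we may assume $m=1$. The generators are $v_1$-power multiples of $d\Psi_{p^2}$ and the cocycles
$$d(\Phi\tilde\lambda)=d\Phi\cdot\tilde\lambda-\Phi\cdot d\tilde\lambda,\qquad \Phi\in\{P_n,\ Q_k,\ \Psi_k\ (k<p^2),\ \tau^{p^2}/p,\ \sigma^p/p\}.$$
Each of the latter reduces to $\lambda\,d\Phi$ mod $p$. This is clear when $p^2\Phi$ is integral. For $\Phi=P_{p^2}$ only $\lambda=1$ and $\lambda=v_2$ are needed, and then $d\tilde\lambda=0$.

Every $d\Phi$, and also $d\Psi_{p^2}$, has internal degree at most $p^2|x|<N-q$. By (6.1) it is a $d_{2p-1}$-cycle. Now $B$-linearity finishes the proof of the Theorem. ∎

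## 7. Comparison with Nakai–Ravenel

The list in [NR] is an associated graded of the same groups, obtained from the Cartan–Eilenberg filtration followed by chromatic renaming. We rewrite our answer in their form.

The $R$-module $\mathcal R^+$ is free on the monomials $b^jc^l$ with $l>0$ and $v_1^ib^j$ with $j>0$. For $1\le r\le p-1$ and $r<j$ we have
$$v_1^{p-1}b^{j-r}c^r=(-v_2)^r\,v_1^{p-1-r}b^j.$$
So in summands 2 and 3, the monomial $v_1^{p-1-r}b^j$ generates a copy of $R/(v_2^r)$ if $r<j$, and a copy of $R$ otherwise. This recovers the higher $v_2$-torsion of [NR, Theorem 10.11 and Remark 10.15].

The following dictionary preserves bidegrees. It extends formally over the factors $x^p,a,b,c$, and also over $x$ and $h$ in the last row.

| [NR, Theorem 10.14] | here |
|---|---|
| $\widehat\beta'_n$ | $\beta_n$ |
| $\widehat\beta_{p/r}$ $\ (1\le r\le p)$ | $v_1^{p-r}b$ |
| $\widehat h_{1,1}\widehat\beta'_{p/r}$ $\ (1\le r<p)$ | $v_1^{p-1-r}ab$ |
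| $\widehat u_0$ | $c$ |
| $\widehat h_{1,1}\widehat u_i$ $\ (0\le i\le p-2)$ | $x^ihc$ |
| $\widehat v_2^{\,i+1}\widehat\gamma_1$ $\ (0\le i\le p-2)$ | $x^ihb$ |
| $\widehat v_2^{\,p-1}\widehat h_{1,1}\widehat\gamma_1$ | $v_1^{p-2}b^2$ |
| $\widehat\beta_{p^2/r}$ | $v_1^{p^2-r}b_{12}$ |
| $\widehat u_{p/r}$ | $v_1^{p-r}b_{21}$ |
| $\widehat\gamma_r$ $\ (r\ge2)$ | $\gamma_r$ |

In internal degrees $t<N$ the two lists agree after three corrections to the arXiv statement. I have not compared these with the journal version.

1. The summand $R\,\widehat\beta'_1$ must be omitted, though its multiples by positive powers of $\widehat v_2^{\,p}$ remain. For $(p,m)=(3,1)$ it would give a nonzero element of $\pi_{46}X=\pi_{46}BP=0$. Its omission agrees with [NR, Lemma 6.8].

2. The relations $\widehat v_2^{\,i}\widehat b_{1,1}\widehat b_{2,0}\widehat\gamma_1=0$ for $2\le i\le p-1$, in part (ii), must be dropped. They are in range only for $p\ge5$. The corresponding classes $x^{i-1}hb^2c$ are nonzero. This agrees with [NR, Theorem 10.11(ii)], whose differentials kill only their $v_2$-multiples.

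3. The class $\widehat u_{p/1}$, in bidegree $(2,N-q)$, must be included in part (iii).

If "dimension" in [NR] is read as stem, there are two more changes, both at $t=N$. The class $b_{30}$ must be added for $m\ge2$, and $\widehat h_{1,1}\widehat\beta_{p^2/p^2}$ must be removed for $m=1$. The Theorem covers both readings.
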